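# The local limit theorem for balanced random walks on ℤ, by differentiating the central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Stenlund's local limit theorem for nearest-neighbour random walks in balanced environments, in both continuous and discrete time. The quantity to be estimated is half the time derivative of $\mathbb E|Y_t-k|$. The central limit theorem gives the asymptotics of this expectation, and a convexity inequality allows us to differentiate them. The proof needs no spatial regularity of the heat kernel. It also removes two of the three hypotheses and gives convergence uniformly on all of $\mathbb Z$. In a supplement we confirm Stenlund's suggestion that his additional discrete-time hypothesis is equivalent to aperiodicity.

## 1. Introduction

Fix numbers $\omega_k\in(0,\frac12]$, $k\in\mathbb Z$. Let $(X_n)$ be the Markov chain that jumps from $k$ to each of $k\pm1$ with probability $\omega_k$ and otherwise stays at $k$. Let $P$ be its transition operator. Let $(Y_t)$ make the steps of $X$ at the times of an independent Poisson process of rate one. We write $\mathbb P^j,\mathbb E^j$ for a start at $j$, and omit $j$ when it is $0$.

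To treat both walks together, let $Z$ be either $Y$ or $X$, with $t$ an integer in the second case. Put

$$
m_t(k)=\begin{cases}\mathbb P(Y_t=k)&\text{if }Z=Y,\\[2pt] \tfrac12\bigl(\mathbb P(X_t=k)+\mathbb P(X_{t+1}=k)\bigr)&\text{if }Z=X.\end{cases}
$$

### Stenlund's theorem

Consider the following hypotheses.

- **(A1)** $Z_t/\sqrt t$ converges in law to a centred Gaussian with variance $\sigma^2>0$. We denote its density by $\phi$.
- **(A2)** For some $\mu>0$ and all $x<y$, $\ \frac1{y-x}\int_x^y \omega_{\lfloor Tz\rfloor}^{-1}\,dz\to\mu$ as $T\to\infty$.
- **(A3)** $\sup_{t,k}\sqrt t\;\mathbb P(Z_t=k)<\infty$.
- **(A4)** $\sup_{n}\sqrt n\,\sup_{N\ge n}\sum_{l=n}^N\bigl(\mathbb P(X_{2l+2}=0)-\mathbb P(X_{2l+1}=0)\bigr)<\infty$.

Stenlund [1, Theorems 1 and 3 of the arXiv version] proved that (A1)–(A3) imply

$$
\lim_{t\to\infty}\ \sup_{x\in K}\Bigl|\,\omega_{\lfloor\sqrt t x\rfloor}\sqrt t\;m_t(\lfloor\sqrt t x\rfloor)-\frac1\mu\,\phi(x)\Bigr|=0 \tag{1}
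$$

for every compact $K\subset\mathbb R$. In discrete time he also proved that, if (A4) holds as well, then $m_n(k)$ may be replaced by $\mathbb P(X_n=k)$.

### Known proofs

The simplest earlier route that I know is the one taken, with variations, by Stenlund [1], by Croydon and Hambly [2] for graphs satisfying resistance estimates, and by Derrien [3] for stationary conductances on $\mathbb Z$. Its last two steps appear in Barlow and Hambly [4].

1. Bound the heat kernel on the diagonal. The bound is assumed, or derived from a Nash inequality or from volume growth.
2. Deduce a bound on the Dirichlet energy of the kernel.
3. Deduce that the rescaled kernels are asymptotically equicontinuous in space.
4. Compare the kernel at a point with its weighted average over a small window, and evaluate that average using (A1) and (A2).
5. Pass from pointwise to locally uniform convergence by a covering argument.

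Andres, Croydon and Kumagai [5] obtain the continuous-time conclusion for a class of i.i.d. environments with $\inf_k\omega_k=0$, together with rates under a second moment condition. Local limit theorems in more general settings are due to Dolgopyat and Goldsheid [6], for walks on a strip, and to Deuschel and Guo [7], for time-dependent balanced environments via a parabolic Harnack inequality.

### What is new

The main contribution is a simpler proof. It yields the following stronger statement.

**Theorem 1.** *Assume only* (A1).

**(a)** *As $t\to\infty$,*

$$
\sup_{k\in\mathbb Z}\Bigl|\,\omega_k\sqrt t\;m_t(k)-\frac{\sigma^2}2\,\phi\bigl(k/\sqrt t\bigr)\Bigr|\longrightarrow0 .
$$

**(b)** (A2) *holds, with $\mu=2/\sigma^2$.*

**(c)** *If $Z=X$ and* (A4) *holds, then* (a) *remains true with $\mathbb P(X_t=k)$ in place of $m_t(k)$.*

Since $\phi$ is Lipschitz, taking $k=\lfloor\sqrt t x\rfloor$ gives (1) and its variant under (A4), even with $K=\mathbb R$. Thus Theorem 1 contains both of Stenlund's theorems in full.

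The proof of (a) has two steps. The first is a convexity inequality, valid in every environment, which takes the place of steps 1 and 2 above. The second is Taylor's formula in time, which takes the place of steps 3–5. Both are carried out at a fixed site, with errors that do not depend on the site, so uniformity is automatic. Parts (b) and (c) then take a few lines each. No result from [1]–[7] is used. Unlike the route above, the argument is specific to one-dimensional martingales.

The individual ingredients are classical. Identity (3) below is the discrete Tanaka formula in expectation, known in finance as Dupire's equation [8]. Convexity in time of the diagonal of a reversible kernel is also used in [1]–[3], for step 2. Differentiating an asymptotic relation under a bound on the second derivative is a device of Hardy, Littlewood and Landau; see [9]. I have not found them combined in this way to prove a local limit theorem.

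Section 5 is not needed for Theorem 1. It proves the following, which was suggested in [1] on the basis of simulations and left open there.

**Proposition 2.** *Assume* (A1) *for $X$. Then* (A4) *holds if and only if $\omega_k\ne\frac12$ for some $k$.*

## 2. Two standard facts

Put $p_t(j,k)=\omega_k\,\mathbb P^j(Z_t=k)$.

**Reversibility.** Use the inner product $\langle f,g\rangle=\sum_k f(k)g(k)/\omega_k$. Since $P_{jk}/\omega_j$ is symmetric in $j$ and $k$, the operator $P$ is self-adjoint. It is a contraction by Jensen's inequality. With $e_k=\omega_k\mathbf 1_{\{k\}}$ and $L=I-P\ge0$, we have

$$
p_t(j,k)=\langle e_j,e^{-tL}e_k\rangle\quad\text{for }Y,\qquad p_n(j,k)=\langle e_j,P^ne_k\rangle\quad\text{for }X.
$$

For a positive semidefinite operator $A$, the Cauchy–Schwarz inequality gives

$$
|\langle e_j,Ae_k\rangle|\le\sup_i\,\langle e_i,Ae_i\rangle. \tag{2}
$$

**Balance.** The function $f(j)=|j-k|$ satisfies $Pf-f=2e_k$. Taking expectations,

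$$
\mathbb E^j|X_{n+1}-k|-\mathbb E^j|X_n-k|=2p_n(j,k),\qquad \frac d{dt}\,\mathbb E^j|Y_t-k|=2p_t(j,k). \tag{3}
$$

For the second identity, differentiate $\mathbb E^jf(Y_t)=e^{-t}\sum_n\frac{t^n}{n!}P^nf(j)$ term by term.

Moreover, $X$ is a martingale with steps of size at most one, and $Y$ makes $t$ steps on average by time $t$. Hence

$$
\mathbb E^k(Z_t-k)^2\le t,\qquad\text{and so}\qquad \mathbb E^k|Z_t-k|\le\sqrt t. \tag{4}
$$

## 3. Proof of Theorem 1 in continuous time

Write $u_t(k)=\mathbb E|Z_t-k|$.

### Step 1. A Taylor expansion valid in every environment

We claim that for all $k$, all $t\ge1$ and all even integers $h>0$,

$$
\bigl|u_{t+h}(k)-u_t(k)-2h\,\omega_km_t(k)\bigr|\le 2h^2t^{-3/2}. \tag{5}
$$

(The restriction on $h$ matters only in discrete time.)

We have $-\partial_tp_t(j,k)=\langle e_j,Le^{-tL}e_k\rangle$, and $Le^{-tL}=e^{-tL/2}Le^{-tL/2}$ is positive semidefinite. The function $a(t)=p_t(k,k)\ge0$ is therefore nonincreasing. It is convex, since $a''(t)=\|Le^{-tL/2}e_k\|^2$. A convex function lies above its tangents, so $a(s)\ge(t-s)|a'(t)|$ for $0\le s\le t$. By (3) and (4),

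$$
\sqrt t\ \ge\ \mathbb E^k|Y_t-k|\ =\ 2\int_0^ta(s)\,ds\ \ge\ t^2\,|a'(t)|. \tag{6}
$$

Thus $|\partial_tp_t(j,k)|\le t^{-3/2}$ when $j=k$, and by (2) the same holds for all $j,k$. Since $\partial_tu_t(k)=2p_t(0,k)=2\omega_km_t(k)$, Taylor's formula gives (5).

### Step 2. Comparison with the Gaussian: proof of (a)

Let $\xi$ have density $\phi$, and put $v_t(k)=\mathbb E|\sqrt t\,\xi-k|$. Using $x\phi(x)=-\sigma^2\phi'(x)$, we find

$$
\partial_tv_t(k)=\frac1{2\sqrt t}\,\mathbb E\bigl[\xi\operatorname{sgn}(\xi-k/\sqrt t)\bigr]=\frac{\sigma^2}{\sqrt t}\,\phi(k/\sqrt t).
$$

As $\phi(x)+x\phi'(x)$ is bounded, $\partial_t^2v_t(k)=O(t^{-3/2})$ uniformly in $k$. So, with $C$ depending only on $\sigma$,

$$
\Bigl|v_{t+h}(k)-v_t(k)-h\,\frac{\sigma^2}{\sqrt t}\,\phi(k/\sqrt t)\Bigr|\le Ch^2t^{-3/2}. \tag{7}
$$

Let $\Phi_t$ and $\Phi$ be the distribution functions of $Z_t/\sqrt t$ and $\xi$. The formula $\mathbb E|\xi-x|=\int_{-\infty}^x\Phi+\int_x^\infty(1-\Phi)$ and its analogue for $Z_t/\sqrt t$ give

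$$
\sup_k|u_t(k)-v_t(k)|\le\sqrt t\;w_t,\qquad\text{where}\quad w_t=\int_{\mathbb R}|\Phi_t(y)-\Phi(y)|\,dy. \tag{8}
$$

By (4) and Chebyshev's inequality, the integrand is at most $\min\{1,(1+\sigma^2)/y^2\}$. Hence $w_t\to0$ by (A1) and dominated convergence.

Subtract the expansions (5) and (7), apply (8) at times $t$ and $t+h$, and multiply by $\sqrt t/(2h)$. This gives

$$
\sup_k\Bigl|\,\omega_k\sqrt t\;m_t(k)-\frac{\sigma^2}2\phi(k/\sqrt t)\Bigr|\ \le\ \frac{t+h}{2h}\,(w_t+w_{t+h})+(C+2)\,\frac h{2t}.
$$

Take $h=2\lceil\varepsilon t\rceil$. As $t\to\infty$, the right side tends to $(C+2)\varepsilon$. Since $\varepsilon>0$ is arbitrary, (a) follows.

### Step 3. The constant: proof of (b)

Take $t=M^2$, where $M$ is a large integer. Since $\phi$ is bounded away from zero on $[-1,1]$, part (a) and then (A1) give

$$
\frac1M\sum_{0\le k<M}\frac1{\omega_k}=(1+o(1))\,\frac2{\sigma^2}\sum_{0\le k<M}\frac{m_t(k)}{\phi(k/M)}\ \longrightarrow\ \frac2{\sigma^2}\int_0^1\frac{\phi(x)}{\phi(x)}\,dx=\frac2{\sigma^2}.
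$$

The same holds for the sum over $-M\le k<0$. The increasing function $S(r)=\int_0^r\omega_{\lfloor z\rfloor}^{-1}\,dz$ therefore satisfies $S(r)/r\to2/\sigma^2$ as $r\to\pm\infty$. The average in (A2) equals $\frac{S(Ty)-S(Tx)}{T(y-x)}$, so (b) follows. ∎

## 4. Proof of Theorem 1 in discrete time

### Parts (a) and (b)

Steps 2 and 3 apply word for word once (5) is known. (In Step 3, note that $X_t/\sqrt t$ and $X_{t+1}/\sqrt t$ have the same limit law.) To prove (5), we repeat Step 1 with two-step differences in place of derivatives. Put

$$
d_n(j,k)=p_n(j,k)-p_{n+2}(j,k)=\langle e_j,(I-P^2)P^ne_k\rangle .
$$

For $n=2l$ the operator here is $P^l(I-P^2)P^l$, which is positive semidefinite. Also,

$$
d_{2l}(k,k)-d_{2l+2}(k,k)=\|(I-P^2)P^le_k\|^2\ge0 .
$$

For $0\le i\le l$ it follows that $p_{2i}(k,k)\ge\sum_{r=i}^ld_{2r}(k,k)\ge(l+1-i)\,d_{2l}(k,k)$. By (3) and (4), dropping the odd times,

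$$
\sqrt{2l+1}\ \ge\ \mathbb E^k|X_{2l+1}-k|\ \ge\ 2\sum_{i=0}^lp_{2i}(k,k)\ \ge\ (l+1)(l+2)\,d_{2l}(k,k). \tag{9}
$$

By (2), $|d_{2l}(j,k)|\le4(2l+2)^{-3/2}$ for all $j,k$. The same bound holds for $d_{2l+1}(\cdot,k)=Pd_{2l}(\cdot,k)$, because $P$ is an averaging operator. Thus $|d_n(j,k)|\le4n^{-3/2}$ for all $n\ge1$.

By (3), $u_{n+h}(k)-u_n(k)=2\sum_{i=0}^{h-1}p_{n+i}(0,k)$. Replace $p_{n+i}$ by $p_n$ for even $i$ and by $p_{n+1}$ for odd $i$. This changes $p_{n+i}(0,k)$ by at most $2i\,n^{-3/2}$, so the total error is at most $2h^2n^{-3/2}$. Since $h$ is even, the resulting expression is $h\,(p_n+p_{n+1})(0,k)=2h\,\omega_km_n(k)$. This proves (5).

### Part (c)

The sequence $b_l=\|P^l(I-P)e_0\|^2$ is nonincreasing, because $P$ is a contraction. With all kernels evaluated at $(0,0)$,

$$
b_l=(p_{2l}-p_{2l+2})+2\,(p_{2l+2}-p_{2l+1}).
$$

The first bracket telescopes. The partial sums of the second are bounded above, by (A4) with $n=1$. So $\sum_l b_l<\infty$, and monotonicity gives $b_n=o(1/n)$. Since $\|e_k\|^2=\omega_k\le1$,

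$$
2\,\omega_k\bigl|\mathbb P(X_n=k)-m_n(k)\bigr|=\bigl|\langle P^n(I-P)e_0,e_k\rangle\bigr|\le\sqrt{b_n}=o(n^{-1/2})
$$

uniformly in $k$. Hence (c) follows from (a), and Theorem 1 is proved. ∎

**Remark on (A3).** In [1], Nash inequalities are used to verify (A3) when $\inf_k\omega_k>0$. This also follows from the estimates above. Since $a$ is nonincreasing, (6) gives $2t\,a(t)\le\sqrt t$. So by (2), in every environment,

$$
\omega_k\,\mathbb P^j(Y_t=k)\le\frac1{2\sqrt t}.
$$

In the same way, (9) gives $\omega_k\,\mathbb P^j(X_n=k)\le(n+1)^{-1/2}$. Conversely, Theorem 1(a) at $t=k^2$ shows that (A1) and (A3) together force $\inf_k\omega_k>0$. Under (A1), then, the hypothesis (A3) that we removed is exactly uniform ellipticity.

## 5. Supplement: proof of Proposition 2

Put $r_n=\mathbb P(X_n=0)$. If all $\omega_k$ equal $\frac12$, then $X$ is the simple random walk. In that case $r_{2l+1}=0$ and $\sum_l r_{2l}=\infty$, so (A4) fails.

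Suppose now that $\omega_z<\frac12$ for some $z$. Let $f_n$ be the probability that $n$ is the first positive time at which $X$ is at $0$. The walk can go straight to $z$, pause once, and come straight back, so $c:=f_{2|z|+1}>0$.

Let $F(s)=\sum_{n\ge1}f_ns^n$ and $G(s)=\sum_{n\ge0}r_ns^n$. The renewal equation says that $G=1/(1-F)$ on $(-1,1)$. By the spectral theorem, $r_n=\int\lambda^n\,d\nu(\lambda)$ for a probability measure $\nu$ on $[-1,1]$. Differentiating $sG(s)=\int\frac{s}{1-s\lambda}\,d\nu(\lambda)$ and evaluating at $-s$ gives

$$
\int\frac{d\nu(\lambda)}{(1+s\lambda)^2}=G(-s)-s\,F'(-s)\,G(-s)^2,\qquad 0\le s<1. \tag{10}
$$

We bound the right side. First, $F(-s)\le\sum_{n\text{ even}}f_n\le1-c$, so $0<G(-s)\le1/c$. Second, $F$ is convex on $[0,1]$ and $F(1)\le1$, so

$$
|F'(-s)|\le F'(s)\le\frac{1-F(s)}{1-s}=\frac1{(1-s)\,G(s)} .
$$

Take $s=1-1/n$ with $n\ge2$. By (3) and (A1), there is $c'>0$ such that

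$$
G(s)\ge\frac1e\sum_{i<n}r_i=\frac{\mathbb E|X_n|}{2e\,\omega_0}\ge c'\sqrt n .
$$

Hence the integral in (10) is $O(\sqrt n)$.

For $\lambda=-1+y\in[-1,0]$ we have $|\lambda|^n(1+s\lambda)^2\le e^{-ny}(1+ny)^2n^{-2}\le2n^{-2}$. Therefore $\int_{[-1,0]}|\lambda|^n\,d\nu=O(n^{-3/2})$. Finally,

$$
r_{2l+2}-r_{2l+1}=\int\lambda^{2l+1}(\lambda-1)\,d\nu\le2\int_{[-1,0]}|\lambda|^{2l+1}\,d\nu=O(l^{-3/2}).
$$

Summing this upper bound over $l\ge n$ gives (A4). ∎

Consequently, the unaveraged local limit theorem of Theorem 1(c) holds for every balanced walk satisfying (A1), except the simple random walk.
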